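# Curvature Elasticity of a Membrane Carrying Polymer Networks of Arbitrary Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ideal polymer networks whose junctions slide on a weakly curved membrane, with a contact interaction of either sign and any strength. For a network of arbitrary topology we obtain the exact contributions to the spontaneous curvature, the bending modulus and the Gaussian modulus. They are given by averages at a flat wall and by the effective resistances of the network graph. At a hard wall, an anchored network of equal strands induces a spontaneous curvature proportional to its number of independent cycles. Large trivalent networks lower the resistance to uniform bending, while networks of functionality four or more raise it. For Podgornik's sliplink model we show that the unrestricted ensemble has no thermodynamic limit. We then sum its acyclic networks in closed form at all link densities up to the surface gel point, where the modulus governing undulations generically diverges to $-\infty$.

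## 1 Introduction

Many biological membranes carry a layer of crosslinked polymers, the spectrin skeleton of the red blood cell being the best known example. The strands of such a layer explore the solution on one side of the membrane, while its anchors can move only along the bilayer. Bending the membrane changes the entropy of the strands, so the elastic constants of the composite depend on how the strands are connected.

Podgornik [1] modelled this situation by $N$ Gaussian chains joined by $M$ surface sliplinks, following Edwards and Freed [2]. He obtained the moduli to second order in the link density, for $M/N\ll1$ and a strong contact interaction, using a factorization that discards links between different chains. He left larger $M/N$ open and suggested that a surface gelation transition occurs there.

Later work has dealt mostly with polymers without cycles. The curvature expansion is known for ideal chains anchored at one or both ends [3,4], for anchored adsorbing chains [5], for free chains [6] and for adsorbed layers [7]. Anchored linear and star polymers have also been simulated [8]. In flat space, Gaussian networks are described by the graph Laplacian [9]. For a graph of heat kernels on a manifold without boundary, Herbst [10] has expressed the intrinsic curvature correction as a graph invariant, and one step below is a calculation of that type. A membrane also confines the strands and couples them to its extrinsic curvature. We know of no solution of this problem for a general network.

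Here we give that solution, Eq. (13), for any topology and any strength of the contact interaction. We then apply the method to sliplinks without expanding in the link density. This locates the gel point and gives the moduli up to it, Eq. (23). As in Ref. [1], excluded volume between strands is neglected.

## 2 Model

We measure lengths in units of the step length divided by $\sqrt6$, and energies in units of $k_BT$. The polymers occupy a volume $V$ bounded by a smooth closed surface $\Sigma$ of area $S$, and $z$ is the distance from $\Sigma$. The principal radii $R_1,R_2$ are positive when $\Sigma$ bends toward the polymers, and we put $H=\frac12(1/R_1+1/R_2)$ and $K=1/R_1R_2$. Weak curvature means that a fixed surface is dilated by a large factor $R$.

A strand of $t$ monomers has the Green function $G_t$, with

$$\partial_tG=\nabla^2G,\qquad \partial_zG=\kappa G\ \text{ at } z=0. \tag{1}$$

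The constant $\kappa$ is positive for a repulsive wall and negative for an attractive one.

A network is a finite connected graph $\Gamma$, with loops and multiple edges allowed. It has $E$ strands of lengths $t_e$, total length $L$, and $g$ independent cycles. Vertex $v$ has functionality $f_v$ and is either anchored, in which case it slides on $\Sigma$, or free. At least one vertex is anchored. The partition function is

$$Z_\Gamma=\int\prod_{e=uv}G_{t_e}(\mathbf r_u,\mathbf r_v)\prod_{\rm anchored}dS_v\prod_{\rm free}d^3r_v . \tag{2}$$

We write the membrane energy as $\int dS\,[\frac12K_c(H-1/R_0)^2+K_GK]$. Mobile polymers migrate toward favourable curvature, so two bending moduli are needed. With $\bar H$ the surface average of $H$, the curvature-dependent part of the polymer free energy is

$$\Delta\mathcal F=\int dS\Big[-\Delta(K_c/R_0)\,H+\tfrac12\Delta K_c\,\bar H^2+\tfrac12\Delta\tilde K_c\,(H-\bar H)^2+\Delta K_G\,K\Big]. \tag{3}$$

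Thus $K_c$ governs uniform bending and $\tilde K_c$ governs long-wavelength undulations.

In the sliplink model every chain has $\mathcal N$ monomers. Let $\Xi[w]=\iint G_{\mathcal N}\,d^3r\,d^3r'$ be the partition function of one chain with $\kappa$ replaced by $\kappa-w(\mathbf x)$. Let $w$ be Gaussian white noise on $\Sigma$ of variance $\mu$. The coefficients in

$$\big\langle\,\Xi[w]^N\big\rangle_w=\sum_M\mu^M\,\Xi_{M,N} \tag{4}$$

are the partition functions of Ref. [1], divided by $M!$.

Expanding in $w$ cuts the chains at their contacts with $\Sigma$, and the average joins these contacts in pairs. Hence $\Xi_{M,N}$ is a sum over pairings of products of the $Z_\Gamma$, integrated over the strand lengths. The networks that occur have anchored vertices of functionality four, and free ends. Since $G_t(\mathbf r,\mathbf r)\sim t^{-3/2}$, a minimal strand length $\epsilon$ is needed when cycles are present.

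Even with this cutoff, the full sum has no thermodynamic limit. Take a flat wall, $\mathcal N>5\epsilon$, an even $M\le 2N$, and $N/\Xi[0]$ bounded below. Keep only the terms in which $M/2$ chains make four contacts each and all links lie in one unit disc. There are at least $(2N/M)^{M/2}$ choices of chains and $(2M-1)!!\ge M!$ pairings. With its length restricted to a fixed interval, each strand has a weight bounded below by a positive constant. Therefore

$$\ln\big(\Xi_{M,N}/\Xi[0]^N\big)\ge\tfrac12M\ln M-O(M). \tag{5}$$

The free energy is not extensive at any positive link density, because phantom chains collapse. We therefore study two restricted ensembles: networks of prescribed topology, and the annealed mixture of all acyclic networks.

The second ensemble is the high-density limit of Eq. (4), order by order. Let $\phi$ be the bulk density of chains. A connected network of $k$ chains has $k-1+g$ links, so it carries the factor $\phi(\phi\mu)^{k-1}\mu^g$. As $\phi\to\infty$ at fixed $\phi\mu$ and $\epsilon$, only $g=0$ survives at leading order. The cutoff can then be removed.

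## 3 Analysis

We first show that the curvature expansion of $Z_\Gamma$ is local, and then evaluate its coefficients on a cylinder and a sphere.

*Locality.* Fix an anchored vertex $o$ at a point of $\Sigma$. Use normal coordinates $\mathbf x$ on $\Sigma$ centred there, together with $z$, and put $\eta=1/R$. Configurations that reach a distance of order $R$ from $o$ have exponentially small weight. We may therefore continue the coefficients of $\nabla^2$ smoothly to the whole half-space. They depend smoothly on $\eta$, the boundary condition does not depend on $\eta$, and $\eta=0$ is the flat wall.

We use the standard estimate for parabolic boundary problems with smooth coefficients [11]. For $t\le L$, spatial derivatives of $G_t$ of order $k$ are bounded by $Ct^{-(3+k)/2}e^{-|\mathbf r-\mathbf r'|^2/Ct}$, with $C$ independent of $\eta$.

Derivatives in $\eta$ follow from Duhamel's formula $\partial_\eta G=G*(\partial_\eta\nabla^2)G$. The only second derivatives in $\partial_\eta\nabla^2$ are tangential, and they can be moved by parts onto the factor of longer duration. By induction, each $\partial_\eta^kG_t$ is bounded by a Gaussian of the same form as $G_t$, times a polynomial in the coordinates. Since $\Gamma$ is connected, the product of these bounds is integrable, and we may Taylor expand Eq. (2) under the integral.

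The term of order $\eta$ is linear in the curvature tensor at $o$. The term of order $\eta^2$ is linear in its tensor square and in its gradient. Both terms are invariant under rotations of the tangent plane, which leaves only $H$, $H^2$ and $K$. Thus

$$Z_\Gamma=Z_0\int dS\,\Big[1+aH+\big(b+\tfrac12a^2\big)H^2+cK+O(R^{-3})\Big], \tag{6}$$

where $Z_0$ is the partition function per unit area on a plane. The numbers $a,b,c$ depend only on $\Gamma$ and $\kappa$. The cylinder determines $a$ and $b$, and the sphere then determines $c$.

*Separation of the normal motion.* On these two surfaces

$$\nabla^2=J^{-1}\partial_zJ\partial_z+\sum_{i=1,2}(1-z/R_i)^{-2}\nabla_i^2,\qquad J=(1-z/R_1)(1-z/R_2).$$

On the sphere, $\nabla_1^2+\nabla_2^2$ stands for the surface Laplacian. Multiplying $G$ by $J^{1/2}$ at both ends has three effects:

- The normal part of $\nabla^2$ becomes $\partial_z^2+H^2-K+O(zR^{-3})$.
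- In the boundary condition, $\kappa$ becomes $\kappa-H$.
- Vertex $v$ acquires the weight $J(z_v)^{1-f_v/2}$, which includes the volume element.

We diagonalize the tangential Laplacian and apply the Feynman–Kac formula in $z$. Each strand becomes a reflected Brownian path $z_e(t')$. Let $\ell_e$ be its local time at the wall, normalized so that the contact interaction gives the weight $e^{-\kappa\ell_e}$. Define

$$A_e=\frac1{t_e}\int_0^{t_e}z_e\,dt',\qquad B_e=\frac1{t_e}\int_0^{t_e}z_e^2\,dt' .$$

Relative to the flat wall, the strand has the extra weight $\exp[H\ell_e+(H^2-K)t_e]$, to second order. Given its normal path, it diffuses along $\Sigma$ in direction $i$ for the time

$$T^{(i)}_e=\int_0^{t_e}\frac{dt'}{(1-z_e/R_i)^{2}}=t_e\Big(1+\frac{2A_e}{R_i}+\frac{3B_e}{R_i^2}+\dots\Big). \tag{7}$$

All these path variables have finite exponential moments, so the expansions can be averaged term by term.

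*Tangential integrals.* Regard $\Gamma$ as an electrical circuit with resistances $t_e$, grounded at $o$. Let $d_e$ be the signed incidence vector of $e$ on the other vertices. Put $\Lambda=\sum_ed_ed_e^T/t_e$ and $D=\Lambda^{-1}$, extended by $D_{ov}=0$. Then $\rho_v=D_{vv}$ is the resistance between $o$ and $v$, and $r_e=d_e^TDd_e$ is the resistance across $e$. The matrix

$$\Pi_{ee'}=\delta_{ee'}-\frac{d_e^TDd_{e'}}{\sqrt{t_et_{e'}}} \tag{8}$$

is an orthogonal projector of rank $g$. Its diagonal elements $p_e=1-r_e/t_e$ lie in $[0,1]$, and $p_e=0$ exactly when $e$ lies on no cycle. They satisfy $\sum_{e'}\Pi_{ee'}^2=p_e$ and $\sum_ep_e=g$.

Along a flat direction, the Gaussian integral over the vertices equals $(4\pi)^{-g/2}U^{-1/2}$, where $U=\det\Lambda\,\prod_e t_e$. From $\partial\ln\det\Lambda/\partial t_e=-r_e/t_e^2$ and $\partial D/\partial t_e=Dd_ed_e^TD/t_e^2$ we obtain

$$t_e\frac{\partial\ln U}{\partial t_e}=p_e,\qquad t_et_{e'}\frac{\partial^2\ln U}{\partial t_e\,\partial t_{e'}}=-\Pi_{ee'}^2 . \tag{9}$$

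On the sphere the tangential integral has a further factor $1+K\theta$, which we now compute. To first order in $K$:

- The heat kernel at geodesic distance $d$ is $(4\pi t)^{-1}e^{-d^2/4t}(1+Kt/3+Kd^2/12)$.
- In normal coordinates, $d^2=|\mathbf x_u-\mathbf x_v|^2-\frac K3(\mathbf x_u\wedge\mathbf x_v)^2$.
- The area element is $(1-K|\mathbf x|^2/6)\,d^2x$.

In the flat measure each Cartesian component has covariance $2D$. Wick's theorem gives

$$\theta=\sum_{e=uv}\Big[\frac{t_e+r_e}3+\frac{2(\rho_u\rho_v-D_{uv}^2)}{3t_e}\Big]-\frac23\sum_v\rho_v .$$

Since $2D_{uv}=\rho_u+\rho_v-r_e$, we have

$$4(\rho_u\rho_v-D_{uv}^2)=2r_e(\rho_u+\rho_v)-(\rho_u-\rho_v)^2-r_e^2 .$$

Also, $\Lambda D=1$ implies $\sum_{e\ni v}r_e/t_e=2-(\Lambda\rho)_v$ for $v\ne o$. Multiplying by $\rho_v$ and summing gives

$$\sum_{e=uv}\frac{r_e(\rho_u+\rho_v)}{t_e}=2\sum_v\rho_v-\mathcal E,\qquad \mathcal E=\sum_{e=uv}\frac{(\rho_u-\rho_v)^2}{t_e}.$$

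The sums over $\rho_v$ cancel. Substituting $r_e=t_e(1-p_e)$, we find

$$\theta=\tfrac12L-2\tau,\qquad \tau=\tfrac1{12}\sum_et_ep_e^2+\tfrac14\mathcal E . \tag{10}$$

This $\tau$ is the tau constant of the metrized graph, which does not depend on $o$ [12]. The triangle inequality $|\rho_u-\rho_v|\le r_e$ gives

$$0\le\mathcal E\le\sum_et_e(1-p_e)^2. \tag{11}$$

Hence $\tau<L/4$ if $\Gamma$ has a cycle. For a tree, $\tau=L/4$.

*The coefficients.* Let $\langle\cdots\rangle$ denote the average over the heights of the network at a flat wall with parameter $\kappa$. Define

$$\begin{aligned}
Y&=\sum_e(\ell_e-2p_eA_e)+\sum_v(f_v-2)z_v,\\
W&=\Big\langle\sum_{e,e'}\Pi_{ee'}^2A_eA_{e'}-\tfrac32\sum_ep_eB_e+\tfrac14\sum_v(f_v-2)z_v^2\Big\rangle .
\end{aligned}\tag{12}$$

Insert Eq. (7) into $\prod_iU(T^{(i)})^{-1/2}$ and expand with Eq. (9). For the vertex weights, use $\ln J=-2Hz-\frac12z^2\sum_iR_i^{-2}+\dots$. Since $\sum_iR_i^{-2}=4H^2-2K$, the cumulant expansion gives, on both surfaces,

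$$\ln\frac{Z_\Gamma}{SZ_0}=H\langle Y\rangle+\tfrac12H^2\,{\rm Var}\,Y+(H^2-K)L+(4H^2-2K)W+K\theta+O(R^{-3}).$$

Comparison with Eq. (6) yields our main result, valid for every network and every real $\kappa$:

$$\boxed{\,a=\langle Y\rangle,\qquad b=\tfrac12{\rm Var}\,Y+L+4W,\qquad c=-\tfrac12L-2\tau-2W.\,} \tag{13}$$

*Flat-wall averages.* When the junctions are anchored, the heights of different strands are independent and Eq. (13) can be evaluated explicitly. Let $s=\sigma^2$ be the Laplace variable conjugate to $t$, and define

$$I_{j,k}=\mathcal L^{-1}\Big[\frac1{\sigma^{j}(\kappa+\sigma)^{k}}\Big]=\int_0^\infty d\ell\;\frac{\ell^{k-1}e^{-\kappa\ell}}{(k-1)!}\;\mathcal L^{-1}\Big[\frac{e^{-\sigma\ell}}{\sigma^j}\Big]. \tag{14}$$

The last factor is a repeated integral or a derivative of ${\rm erfc}(\ell/2\sqrt t)$, and it is positive for $j\ge0$. Hence every $I_{j,k}$ is positive.

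In a potential $\alpha z+\beta z^2$, the transformed weight of a strand with both ends on the wall is $1/(\kappa+\lambda(0))$. Here $-\lambda(z)$ is the logarithmic derivative of the decaying solution, so $\lambda^2-\lambda'=s+\alpha z+\beta z^2$.

Each correction $\delta\lambda$ to $\lambda=\sigma$ obeys $2\sigma\,\delta\lambda-\delta\lambda'=h(z)$, and therefore $\delta\lambda(0)=\int_0^\infty e^{-2\sigma z}h\,dz$. At orders $\alpha$, $\beta$ and $\alpha^2$ the sources $h$ are $z$, $z^2$ and $-(z/2\sigma+1/4\sigma^2)^2$. Thus

$$\lambda(0)=\sigma+\frac{\alpha}{4\sigma^2}+\frac{\beta}{4\sigma^3}-\frac{5\alpha^2}{32\sigma^5}+\dots$$

Differentiating the weight in $\kappa$, $\alpha$ and $\beta$ gives

$$\begin{aligned}
\langle\ell\rangle&=\frac{I_{0,2}}{I_{0,1}},&\langle A\rangle&=\frac{I_{2,2}}{4tI_{0,1}},&\langle B\rangle&=\frac{I_{3,2}}{4tI_{0,1}},\\
\langle\ell^2\rangle&=\frac{2I_{0,3}}{I_{0,1}},&\langle\ell A\rangle&=\frac{I_{2,3}}{2tI_{0,1}},&\langle A^2\rangle&=\frac{2I_{4,3}+5I_{5,2}}{16t^2I_{0,1}} .
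\end{aligned}\tag{15}$$

We shall need two limits. For $\kappa\sqrt t\to\infty$, expansion in $\sigma/\kappa$ gives

$$I_{0,1}\simeq\frac{t^{-3/2}}{2\sqrt\pi\,\kappa^2},\qquad I_{j,k}\simeq\frac{t^{j/2-1}}{\kappa^k\,(j/2-1)!}\quad(j\ge1). \tag{16}$$

For $\kappa\sqrt t\to-\infty$, the pole at $s=\kappa^2$ gives

$$I_{j,k}\simeq2|\kappa|^{1-j}e^{\kappa^2t}\,\frac{(2|\kappa|t)^{k-1}}{(k-1)!}. \tag{17}$$

It remains to treat free ends. On the cylinder and the sphere, the decaying solution of $\nabla^2\psi=s\psi$ that depends only on $z$ has, at the wall,

$$-\psi'/\psi=\nu,\qquad \nu=\sigma-H-\frac{H^2-K}{2\sigma}+O(R^{-3}).$$

The transform of $\int G_t\,d^3r'$ equals $1/s-\psi$, and the boundary condition fixes $\psi(0)=\kappa/s(\kappa+\nu)$. A dangling strand attached to an anchored junction therefore multiplies $Z_\Gamma$ by $\mathcal L^{-1}[\nu/s(\kappa+\nu)]$. The expansion of the logarithm of this factor adds to $aH+bH^2+cK$. With Eq. (15), this makes Eq. (13) explicit for every network in Eq. (4).

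*Summation of acyclic networks.* The divergence theorem gives $\int\psi\,d^3r=S\nu\psi(0)/s$. Hence a whole chain has the partition function $V+S\Phi(\kappa)$, where

$$\Phi=-\mathcal L^{-1}\Big[\frac{\kappa\nu}{s^2(\kappa+\nu)}\Big]=\Phi_0+\Phi_1H+\Phi_2H^2+\Phi_3K+\dots$$

With $t=\mathcal N$, the coefficients are

$$\Phi_0=-\kappa I_{3,1},\quad\Phi_1=\kappa^2I_{4,2},\quad\Phi_2=\kappa^2\big(I_{4,3}+\tfrac12I_{5,2}\big),\quad\Phi_3=-\tfrac12\kappa^2I_{5,2}. \tag{18}$$

Their derivatives in $\kappa$ include $\Phi_0'=-I_{2,2}$, $\Phi_0''=2I_{2,3}$ and $\Phi_1'=2\kappa I_{3,3}$.

Equation (6) holds for each tree. It may be integrated over strand lengths down to zero, because for a tree the Gaussian bounds integrate to at most a constant times $\prod_e t_e^{-1/2}$. So it suffices to sum the trees on the cylinder and the sphere.

We follow Flory and Stockmayer [13]. Let $w$ now denote the total weight of everything that can be attached to a chain at one contact. An attachment consists of a link and a second chain with a marked contact, which carries attachments of its own. Therefore $w=-\mu\phi\,\Phi'(\kappa-w)$. This is the stationarity condition of

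$$P=\phi\,\Phi(\kappa-w)-\frac{w^2}{2\mu}. \tag{19}$$

By stationarity, $\phi\,\partial_\phi P=\phi\,\Phi(\kappa-w)$, which is the weight of the trees with one marked chain. Also $P=0$ at $\phi=0$. Hence $P$ is the sum over all trees per unit area, that is, minus the surface grand potential.

From here on the $I_{j,k}$ and $\Phi_j$ are evaluated at $\tilde\kappa=\kappa-w$. On the flat wall, the link density $m=M/S=\mu\,\partial_\mu P=w^2/2\mu$ and the branching number $\gamma=\mu\phi\Phi_0''$ are

$$m=\tfrac12\phi\,w\,I_{2,2},\qquad\gamma=\frac{2wI_{2,3}}{I_{2,2}} . \tag{20}$$

By Eq. (14), $\gamma/w$ is the mean of $\ell$ under the weight $\ell\,e^{(w-\kappa)\ell}\,{\rm erfc}(\ell/2\sqrt{\mathcal N})$, and this mean increases with $w$. So $m$ and $\gamma$ both increase from $0$ to $\infty$, and $\gamma=1$ at a unique link density $m_c$.

The equation $w=\mu\phi\,I_{2,2}$ has a right side with positive Taylor coefficients in $w$. By Lagrange inversion, the tree series and its curvature derivatives converge for $\gamma<1$. The mean number of chains reached through a link is $1/(1-\gamma)$, so $m_c$ is the gel point.

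On a curved surface $w$ shifts by $\delta w$. At fixed $\mu$, the terms of Eq. (19) containing the shift are, to second order,

$$-\phi\Phi_1'H\,\delta w-\frac{1-\gamma}{2\mu}\,\delta w^2 .$$

This case describes undulations, which exchange links between different parts of the surface. For uniform bending at fixed $M$, the Legendre transform in $\ln\mu$ replaces Eq. (19) by $\phi\Phi(\kappa-w)-2m\ln w$, up to a function of $m$. The terms containing the shift are then

$$-\phi\Phi_1'H\,\delta w+\frac{1+\gamma}{2\mu}\,\delta w^2 .$$

Eliminating $\delta w$, we find that the coefficient of $H^2$ is

$$\phi\Phi_2\pm\frac{\phi\,\Phi_1'^2}{2\Phi_0''}\,\frac{\gamma}{1\mp\gamma}, \tag{21}$$

with the upper signs at fixed $\mu$ and the lower signs at fixed $M$.

## 4 Results and Discussion

Consider first $n$ copies per unit area of a network $\Gamma$. Their free energy is $-nS\ln Z_\Gamma$, so Eqs. (3) and (6) give

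$$\Delta(K_c/R_0)=na,\quad\Delta K_c=-2nb,\quad\Delta\tilde K_c=-n(2b+a^2),\quad\Delta K_G=-nc . \tag{22}$$

If the links slide along the chains at fixed topology, Eq. (6) is averaged over the strand lengths with weight $Z_0$. Then $a$, $b$ and $c$ are replaced by their means, and half the variance of $a$ is added to $b$.

For the annealed acyclic sliplink networks, Eqs. (18) and (21) give, for every $\kappa$ and every $m<m_c$,

$$\begin{aligned}
\Delta(K_c/R_0)&=\phi\tilde\kappa^2I_{4,2},\qquad\qquad\Delta K_G=\tfrac12\phi\tilde\kappa^2I_{5,2},\\
\Delta K_c&=-\phi\tilde\kappa^2\Big[2I_{4,3}+I_{5,2}-\frac{2I_{3,3}^2}{I_{2,3}}\,\frac{\gamma}{1+\gamma}\Big],\\
\Delta\tilde K_c&=-\phi\tilde\kappa^2\Big[2I_{4,3}+I_{5,2}+\frac{2I_{3,3}^2}{I_{2,3}}\,\frac{\gamma}{1-\gamma}\Big].
\end{aligned}\tag{23}$$

Here $w$ is fixed by $m$ through Eq. (20).

Two known results test Eq. (13).

- For a chain anchored at one end of a hard wall, $Y=-z$, where $z$ has density $ze^{-z^2/4t}/2t$. This gives $a=-\sqrt{\pi t}$, $b=-(1+\pi/2)t$ and $c=t$, as found in Ref. [4].
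- For a single loop at $\kappa=0$, the bracket in Eq. (6) becomes $1+\frac12\sqrt{\pi t}\,H+\frac t{15}(16H^2-2K)$. This agrees with the $\kappa$ derivative of the Robin heat trace [14].

*Networks at a hard wall.* Let all vertices be anchored and let $\kappa\to\infty$. Then $\ell\to0$, and Eqs. (15) and (16) give $\langle A\rangle=\frac12\sqrt{\pi t}$, $\langle A^2\rangle=\frac56t$ and $\langle B\rangle=t$. With $X=\sum_{e,e'}\Pi_{ee'}^2\sqrt{t_et_{e'}}$, Eq. (13) becomes

$$\begin{aligned}
a&=-\sqrt\pi\sum_ep_e\sqrt{t_e},\\
b&=\sum_et_e\big[1-6p_e+(5-\tfrac{3\pi}2)p_e^2\big]+\pi X,\\
c&=-\tfrac12L-2\tau+\sum_et_e\big[3p_e-(\tfrac53-\tfrac\pi2)p_e^2\big]-\tfrac\pi2X .
\end{aligned}\tag{24}$$

Only strands that lie on cycles contribute to the spontaneous curvature, and they bend the membrane away from the polymers. An anchored tree contributes nothing. For one chain with two mobile anchors, this cancellation is due to Lipowsky [3].

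For equal strands $t_e=t$ we have $X=tg$. Writing $q=\sum_ep_e^2$, we obtain

$$\begin{aligned}
\Delta(K_c/R_0)&=-n\,g\sqrt{\pi t},\\
\Delta K_c&=2nt\big[(6-\pi)g-E-(5-\tfrac{3\pi}2)q\big],\\
\Delta K_G&=nt\big[\tfrac12E-(3-\tfrac\pi2)g+(\tfrac{11}6-\tfrac\pi2)q\big]+\tfrac12n\mathcal E .
\end{aligned}\tag{25}$$

The spontaneous curvature term counts the independent cycles and is insensitive to everything else about the graph.

The signs of the moduli follow from $g^2/E\le q\le g$ and from Eq. (11), which here reads $0\le\mathcal E\le t(E-2g+q)$. The lower bounds on $q$ and $\mathcal E$ give the middle column below, and the upper bounds give the right column.

| Modulus | Few cycles | Many cycles |
|---|---|---|
| $\Delta K_c$ | negative if $g/E\le0.36$ | positive if $g/E>2/(2+\pi)\approx0.389$ |
| $\Delta K_G$ | positive if $g/E\le0.37$ | negative if $g/E>3/5$ |

A network of uniform functionality $f$ has $g/E=1-2/f+1/E$. Consequently:

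- Every trivalent network with at least 39 strands lowers $K_c$ and favours handles.
- Every network with $f\ge4$ raises $K_c$.
- Every network with $f\ge5$ also disfavours handles.

The stiffening concerns uniform bending only. Using $q\ge g^2/E$, and the fact that $2E+(10-3\pi)g^2/E$ increases for $E\ge g$, we get $\Delta\tilde K_c\le-\pi nt\,g(g-1)\le0$. For undulations, migration of the networks always cancels or outweighs it.

*Strongly adsorbed networks.* Let all vertices be anchored and let $\kappa\to-\infty$. Then $\langle B\rangle=O(\kappa^{-2})$, so $W\to0$. Since $I_{0,1}\simeq2|\kappa|e^{\kappa^2t}$, we also have $\langle\ell\rangle\simeq2|\kappa|t$ and ${\rm Var}\,\ell\to2t$. Therefore

$$\Delta(K_c/R_0)\simeq2n|\kappa|L,\qquad\Delta K_c\to-4nL,\qquad\Delta K_G\to n\big(\tfrac12L+2\tau\big). \tag{26}$$

For trees, the last formula gives the value $nL$ found in Ref. [1]. Any cycle lowers it, and a ring gives $2nL/3$. These limits assume, as Ref. [1] does, that $\kappa$ is independent of curvature. Other definitions of the contact interaction change the strong adsorption limit [5].

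*Sliplinks and surface gelation.* All the $I_{j,k}$ are positive. Equation (23) thus gives $\Delta(K_c/R_0)\ge0$, $\Delta K_G\ge0$ and $\Delta\tilde K_c\le0$ for either sign of $\kappa$.

At the gel point, $K_c$, $K_c/R_0$ and $K_G$ remain finite, but $\Delta\tilde K_c$ diverges as $-(m_c-m)^{-1}$. The only exception occurs when $\tilde\kappa=0$ at the gel point, which by Eq. (20) means $\kappa=3\sqrt\pi/(8\sqrt{\mathcal N})$. For any other $\kappa$, a tensionless membrane becomes unstable to long undulations before the gel forms, whatever its bare modulus. The mechanism is Leibler's curvature instability [15], amplified here by the diverging cluster size.

For a repulsive wall with $\kappa\sqrt{\mathcal N}\gg1$, put $y=w/\tilde\kappa$. Equation (20) becomes $\gamma=2y$ and $y(1+y)=2\kappa m/\phi$. Hence

$$y=\tfrac12\Big(\sqrt{1+8\kappa m/\phi}-1\Big),\qquad m_c=\frac{3\phi}{8\kappa}. \tag{27}$$

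Through first order in $1/\kappa\sqrt{\mathcal N}$ at fixed $y$, the moduli are

$$\begin{aligned}
\Delta(K_c/R_0)&\simeq\phi\mathcal N-4\sqrt{\frac{\mathcal N}\pi}\;\frac{\phi(1+y)}\kappa,&
\Delta K_G&\simeq\frac{2\phi\mathcal N^{3/2}}{3\sqrt\pi}-\mathcal N\,\frac{\phi(1+y)}\kappa,\\
\Delta K_c&\simeq-\frac{4\phi\mathcal N^{3/2}}{3\sqrt\pi}+\frac{32\,\mathcal Nm}{\pi(1+2y)},&
\Delta\tilde K_c&\simeq-\frac{4\phi\mathcal N^{3/2}}{3\sqrt\pi}-\frac{32\,\mathcal Nm}{\pi(1-2y)} .
\end{aligned}\tag{28}$$

The parameter that controls the expansion in the link density is thus $\kappa m/\phi$. The free-chain part of $\Delta K_c$ is negative, in agreement with the heat content expansion [16], whereas Ref. [1] reports a positive value. The link term of order $m\mathcal N$ in $K_c$ is absent from Ref. [1].

For strong adsorption, let $N/S\simeq\phi\Phi_0$ be the density of adsorbed chains. Equation (17) gives $\gamma\simeq2M/N$. The gel point is therefore at $M/N=\frac12$, and

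$$\Delta\tilde K_c\simeq-\frac NS\,\frac{4\kappa^2\mathcal N^2}{1-2M/N}. \tag{29}$$

The dilute approximation of Ref. [1] can be resummed in the same way. It keeps only links of a chain with itself and counts each as a single contact. This amounts to shifting $\kappa$ by an amount $w$ proportional to $\mu$, so the function to be made stationary at fixed $M$ is $\phi\Phi(\kappa-w)-m\ln w$. Equations (20) and (23) then hold for all $m$, with $2m$ replaced by $m$ and with the last term of $\Delta\tilde K_c$ omitted. To first order in $m$, at a repulsive wall, this gives the contributions $-4m\sqrt{\mathcal N/\pi}$ to $K_c/R_0$ and $-m\mathcal N$ to $K_G$, which are those of Ref. [1]. The corresponding terms in Eq. (28) are twice as large, because a link between two chains pins two segments.

These results have two limitations besides the neglect of excluded volume. The remainder in Eq. (6) is controlled for a fixed network as $R\to\infty$, so the formula does not cover a network stretched over a whole cell. Equation (23) is exact for the acyclic ensemble below its gel point, and we have not treated the gel phase. By Eq. (5), an annealed theory of that phase would need an additional ingredient, such as repulsion between strands, to prevent collapse.
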